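\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\boldsymbol\nabla}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Dirac}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathbb B}
\newcommand{\ud}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cliff}{Cl}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Superconnections and the Range of the Local Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

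\begin{abstract}
The local index theorem for superconnections compares the heat supertrace at time $t$ with a characteristic form, after the superconnection has been rescaled by $s=1/t$. We determine all functions $s(t)$ for which the comparison holds, uniformly or in $L^1$, for every unitary superconnection. In even dimension $n\ge4$, the $L^1$ theorem holds for $s=t^{-\alpha}$ exactly when $(n-4)/(n-2)<\alpha<2$. The main step is a pointwise error estimate, valid for families, with no hypothesis on how the degree zero term degenerates.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines how far the coupling between time and scale in the local index theorem for superconnections can be relaxed.

Let $X$ be a closed Riemannian spin manifold of even dimension $n\ge2$, and let $V=V^0\oplus V^1$ be a hermitian $\Z/2\Z$-graded vector bundle on it. A superconnection on $V$, in the sense of Quillen \cite{Q1}, has the form $\Sc=\nabla+\sum_{i\ne1}\omega_i$, with $\nabla$ a connection and $\omega_i\in\Omega^i(X;\End V)$ odd. We take $\Sc$ to be \emph{unitary}: $\nabla$ is unitary, and each Clifford multiplication $c(\omega_i)$ is hermitian. Its Dirac operator is $\Dirac(\Sc)=\Dirac(\nabla)+\sum c(\omega_i)$. For $s>0$ put
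\[
\Sc^s=\nabla+\sum_{i\neq1} s^{(1-i)/2}\omega_i,
\]
and let $p_{t,s}$ be the kernel of $\exp[-t\Dirac(\Sc^s)^2]$. \emph{Throughout the paper $u=ts$.} We study the $n$-form
\begin{equation}\label{eq:error}
E_{t,s}=\Str p_{t,s}(x,x)\,\ud x-(2\pi\ii)^{-n/2}\bigl[\hat A(\Omega^X)\ch\Sc^{u}\bigr]_{(n)},
\end{equation}
where $\ch\Sc=\Str e^{-\Sc^2}$. Its integral is always zero, by the index theorem.

The local index theorem of Getzler \cite{G}, reproved and extended to families by Kahle \cite[Th.~1.3 and Sec.~5]{K}, says that $E_{t,1/t}\to0$. Applied to $\Sc^u$, it gives $E_{t,s}\to0$ as $t\to0$ with $u$ fixed. There are reasons to let $u$ vary. The limit $u\to0$ leads towards the unscaled operator, while $u\to\infty$ is the Witten deformation, which concentrates the index where $\omega_0$ is not invertible. Our main result says exactly which variations are allowed.

Write $\omega_0=T+T^*$ with $T:V^0\to V^1$. We call $\omega_0$ \emph{locally analytic} if, near every point, $T$ is real analytic in some smooth coordinates and frames. This includes generic smooth $T$ (Rem.~\ref{rem:generic}).

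\begin{theorem}\label{th:range}
Fix an even $n\ge2$, and let $s=s(t)$ be any positive function on $(0,1]$. All limits are as $t\to0$. Consider the condition
\begin{equation}\label{eq:lower}
t\,u^{1-n/2}+t/s\longrightarrow0 .
\end{equation}
\begin{enumerate}
\item $E_{t,s}\to0$ uniformly for all $(X,V,\Sc)$ if and only if Eq.~\ref{eq:lower} holds and $tu^{1+n/2}\to0$.
\item $E_{t,s}\to0$ in $L^1$ for all $(X,V,\Sc)$ if and only if Eq.~\ref{eq:lower} holds and $tu^{1+\eta}\to0$ for some $\eta>0$.
\item $E_{t,s}\to0$ in $L^1$ for all $(X,V,\Sc)$ with locally analytic $\omega_0$ if and only if Eq.~\ref{eq:lower} holds and $tu\to0$.
\end{enumerate}
\end{theorem}

For $s=t^{-\alpha}$ and $n\ge4$ the ranges are
\[
\frac{n-4}{n-2}<\alpha<\frac{n+4}{n+2}\quad\text{(uniformly)},\qquad
\frac{n-4}{n-2}<\alpha<2\quad\text{(in $L^1$)}.
\]
For $n=2$ the lower endpoint is $-1$. The theorem of Getzler and Kahle is the case $\alpha=1$.

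The difficulty lies in large $u$, where both terms of Eq.~\ref{eq:error} can have size $u^{n/2}$ near a very singular set. We control them by means of the section $Q_u=(\sqrt u\,\omega_0+\ii)^{-1}$ of $\End V$, which is an affine function of the Cayley transform of $\sqrt u\,\omega_0$. Its graph induces a metric on $X$, with a volume density:
\begin{equation}\label{eq:graph}
|v|_{g_u}^2=|v|_g^2+\|\nabla_vQ_u\|_{\mathrm{HS}}^2,\qquad J_u=\vol_{g_u}/\vol_g\ge1 .
\end{equation}

\begin{theorem}\label{th:intro}
For every unitary superconnection, and $1\le u\le1/t$,
\[
|E_{t,s}(x)|\le C\,tu\,J_u(x).
\]
Consequently $\|E_{t,s}\|_{L^1}\le C_\eta\, tu^{1+\eta}$ for every $\eta>0$. If $\omega_0$ is locally analytic, one may take $\eta=0$.
\end{theorem}

The closest earlier estimates with unbounded $u$ are those of Bismut and Lebeau \cite[Secs.~VI and XI]{BL}, and their real and families versions \cite{BZ,B4,L}. The range $u\le1/t$ already appears there. Those works assume that $\omega_0$ degenerates along a submanifold, with normal derivative of Clifford type, and they bound integrated supertraces with an error $O((tu)^\gamma)$ for some $\gamma>0$. Th.~\ref{th:intro} assumes nothing about the degeneracy, allows terms of every degree, is pointwise, and has the optimal power of $tu$. Dai and Yan \cite{DY} treat the Witten Laplacian on non-compact manifolds with $u$ bounded. At $s=1$, Bismut \cite{B2} showed that the heat supertrace still converges for closed scalar three-forms, to a modified characteristic form. Divergent terms for hermitian manifolds are studied in \cite{GNP}.

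Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} proves the pointwise estimate for families, to all orders, together with a companion estimate for small $u$. The resolvent and commutator technique is adapted from \cite{BL,DLM,Be}. We do not rescale the Clifford algebra. Instead we extract the supertrace by contracting the resolvent with vectors that have unit length for $g_u$, and this is what produces the factor $J_u$.

Section~\ref{sec:volume} bounds the integral of $J_u$. The link between character forms and the Cayley transform is due to Quillen \cite{Q2}, and the passage from polynomial to smooth maps follows an idea of Yomdin \cite{Y}.

Section~\ref{sec:examples} shows by examples on flat tori that each condition in Th.~\ref{th:range} is necessary. It also shows that the families theorem fails at $s=t^{-2}$ even after integration along the fibre.

\section{Preliminaries}\label{sec:prelim}
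Tensor products and commutators are graded. We write $\Str$ for the supertrace and $\tr$ for the ordinary trace. Constants may depend on the geometric data and on a compact subset of $X$, but not on $t$ or $s$.

\subsection{Families and the local index theorem}
Let $\pi:X\to Y$ be a Riemannian family, that is, a fibre bundle with a vertical metric and a horizontal distribution. The fibres are closed, spin, and of even dimension $n\geq2$. An auxiliary metric on $Y$ gives a metric $g$ on $X$, and Eq.~\ref{eq:graph} defines $g_u$ and $J_u$ on the total space.

The bundle $\Cliff_0=\pi^*\Lambda T^*Y\otimes\Cliff(X/Y)$ is the Clifford bundle of $T^*X$ for the degenerate quadratic form which sees only vertical parts. It acts on $\Sp_0=\pi^*\Lambda T^*Y\otimes\Sp(X/Y)$. Let $c:\Lambda T^*X\to\Cliff_0$ be the quantisation isomorphism, and let $[\,\cdot\,]_{(\bullet,n)}$ denote the part of a form of vertical degree $n$. Then
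\begin{equation}\label{eq:berezin}
\Str c(\alpha)\,\vol^{X/Y}=(-2\ii)^{n/2}[\Str_V\alpha]_{(\bullet,n)},\qquad \alpha\in\Lambda T^*X\otimes\End V .
\end{equation}

We use the following facts from \cite{B1} and \cite[Ch.~10]{BGV}. There is a torsion free connection on $T^*X$ which preserves the degenerate form and induces the Levi-Civita connection on the fibres. There is a compatible Clifford connection on $\Sp_0$, whose curvature along the fibres takes values in $c(\Lambda^2)$. We couple these to $\nabla$ and keep the same letter. Let $e_a$ be a frame of $TX$, and $e_j$ an orthonormal vertical frame. The Bismut superconnection $\B=\sum_a c(e^a)\nabla_{e_a}$ satisfies
\begin{equation}\label{eq:lich}
\B^2=\nabla^*\nabla+\tfrac14R^\pi+c(\Omega^V),\qquad
\nabla^*\nabla=-\sum_j\bigl(\nabla_{e_j}^2-\nabla_{\nabla_{e_j}e_j}\bigr),
\end{equation}
where $R^\pi$ is the scalar curvature of the fibre and $\Omega^V$ is the curvature of $V$.

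Put $\omega=\sum\omega_i$. The pushforward of \cite{K} is $\pi_!\Sc=\B+c(\omega)$. Let $p_{t,s}$ now be the fibrewise kernel of $\exp[-t(\pi_!\Sc^s)^2]$, and define forms on $X$ by
\begin{gather*}
\Theta_{t,s}=\sum_qt^{-q/2}[\Str p_{t,s}(x,x)]_{(q)}\,\vol^{X/Y},\\
I_u=(2\pi\ii)^{-n/2}\bigl[\hat A(\Omega^\pi)\ch\Sc^u\bigr]_{(\bullet,n)},\qquad E_{t,s}=\Theta_{t,s}-I_u .
\end{gather*}
Here $q$ is the degree on $Y$, and $\Omega^\pi$ is the curvature of $T(X/Y)$. When $Y$ is a point we recover Eq.~\ref{eq:error}. In general $\pi_*\Theta_{t,s}=\ch((\pi_!\Sc^s)^t)$, which is $\ch\pi^t_!\Sc^u$ in the notation of \cite{K}. We take the following result as known.

\begin{theorem}[\cite{G}, {\cite[Secs.~3 and 5]{K}}]\label{th:GK}
For each fixed $u>0$, $\Theta_{t,u/t}\to I_u$ pointwise as $t\to0$.
\end{theorem}

\subsection{The first heat coefficients}
Contraction $\iota_v$ with $v\in TX$, transported by $c$, is an odd derivation of $\Cliff_0\otimes\End V$. For $v=e_j$ it is $\iota_j=-\frac12[c(e^j),\cdot\,]$. Hence
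\begin{equation}\label{eq:square}
(\pi_!\Sc)^2=\B^2+\sum_ac(e^a)c(\nabla_{e_a}\omega)-2\sum_jc(\iota_j\omega)\nabla_{e_j}+c(\omega)^2 .
\end{equation}
Completing the square gives $(\pi_!\Sc)^2=\tilde\nabla^*\tilde\nabla+P$, with $\tilde\nabla_{e_j}=\nabla_{e_j}+c(\iota_j\omega)$ and
\[
P=\tfrac14R^\pi+c\bigl(\Omega^V+[\nabla,\omega]\bigr)+c(\omega)^2+\sum_jc(\iota_j\omega)^2 .
\]
The last two terms are supercommutators, since $c(\omega)$ is odd and $c(\iota_j\omega)^2=\iota_j\bigl(c(\omega)\,\iota_jc(\omega)\bigr)$. Thus
\begin{equation}\label{eq:strP}
\Str P=\Str c\bigl(\Omega^V+[\nabla,\omega]\bigr).
\end{equation}
For \emph{fixed} $s$, the classical expansion \cite[Ch.~4]{Gi} reads
\begin{equation}\label{eq:classical}
p_{t,s}(x,x)=(4\pi t)^{-n/2}\bigl(1+ta_1+t^2a_2+O(t^3)\bigr),\qquad a_1=\tfrac16R^\pi-P,
\end{equation}
where $P$ and $\tilde\nabla$ are formed from $\Sc^s$. If the fibre is flat and $\tilde\Omega$ is the curvature of $\tilde\nabla$, then
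\begin{equation}\label{eq:a2}
a_2=\tfrac12P^2-\tfrac16\sum_j\tilde\nabla_j\tilde\nabla_jP+\tfrac1{12}\sum_{j,k}\tilde\Omega_{jk}^2 .
\end{equation}

\section{A uniform local index theorem}\label{sec:local}
\begin{theorem}\label{th:uniform}
Let $\pi:X\to Y$ be a Riemannian family as above, and $\Sc$ a unitary superconnection on $V\to X$. The following estimates hold uniformly on compact subsets of $X$, for $0<t\le1$.
\begin{enumerate}
\item There are forms $I^{(j)}_u$, with $I_u^{(0)}=I_u$ and $|I_u^{(j)}|\le C_ju^jJ_u$, such that for every $N\ge0$
\[
\Bigl|\Theta_{t,s}-\sum_{j<N}t^jI^{(j)}_u\Bigr|\le C_N(tu)^NJ_u,\qquad 1\le u\le1/t .
\]
\item The part of $E_{t,s}$ of total degree $d$ satisfies
\[
\bigl|[E_{t,s}]_{(d)}\bigr|\le C\,t\,u^{1-d/2},\qquad t\le u\le1 .
\]
\end{enumerate}
\end{theorem}

\subsection{The dilated operator}
Fix $x\in X$. For real numbers $h$ and $w_i$ ($i\ne1$), consider on the fibre through $x$ the operator
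\[
\mathcal L=\Bigl(h\B+\sum_iw_i\,c(\omega_i)\Bigr)^2 .
\]
It equals $t(\pi_!\Sc^s)^2$ when $h=\sqrt t$ and $w_i=hs^{(1-i)/2}$.

Let $\A=(\Cliff_0\otimes\End V)_x$, and let $\A^m$ be the sum of its components of form degree $m,m-2,\dots$, with $\A^{-1}=0$. Then $\A^m\A^{m'}\subset\A^{m+m'}$ and $\iota_v\A^m\subset\A^{m-1}$. Take normal coordinates $y$ on the fibre, and trivialise $T^*X$, $\Sp_0$ and $V$ by radial parallel transport. Clifford multiplication is then constant. By Eqs.~\ref{eq:lich} and \ref{eq:square}, the substitution $y=h\xi$ turns $\mathcal L$ into
\begin{equation}\label{eq:L}
L=-g^{jk}D_jD_k+hb^jD_j+h^2S+\sum_iw_i\bigl(hB_i+C^j_iD_j\bigr)+\Bigl(\sum_iw_iA_i\Bigr)^2 .
\end{equation}
Here $D_j=\partial_j+h\Gamma_j$ with $\partial_j=\partial/\partial\xi^j$, and all coefficients are smooth functions of $y$, evaluated at $h\xi$. The $g^{jk}$ and $b^j$ are scalars, and
\[
S,\Gamma_j\in\A^2,\qquad A_i\in\A^i,\qquad B_i\in\A^{i+1},\qquad C_i^j\in\A^{i-1}.
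\]
Moreover $\Gamma_j(0)=0$, the matrix $A_0=\omega_0$ is hermitian, and $\iota_vB_0(0)=\nabla_v\omega_0(x)$.

Outside a small fixed ball in $y$ we interpolate $g^{jk}$ to the Euclidean metric and cut off the other coefficients. Eq.~\ref{eq:L} then defines an operator on $\A$-valued functions on $\R^n$, for all real $h$, with the coefficients acting by left multiplication. We write $W=w_0A_0(h\xi)$.

We use three regimes. Each has its own \emph{active parameters}, which range over $[-1,1]$, and its own scale $\mu$.
\[
\begin{array}{c|c|c|c|c}
\text{regime}&\text{active parameters}&h&w_i&\mu\\ \hline
\mathrm{I}&\delta&\delta/\eps&h^i\eps^{1-i}&h\\
\mathrm{II}&\lambda,\ \eps&\lambda\eps&\eps\lambda^i&\lambda\\
\mathrm{III}&h,\ \text{all }w_i&h&w_i&1
\end{array}
\]
In regime I the number $\eps\ge1$ is arbitrary, and all estimates will be uniform in it. The relation with $t$ and $s$ is $\eps=\sqrt u$, $\delta=\sqrt{tu}$, $\lambda=s^{-1/2}$. Thus regimes I and II cover the two parts of Th.~\ref{th:uniform}. Regime III is needed only in Sec.~\ref{sec:surfaces}. In every regime
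\begin{equation}\label{eq:bounds}
|h|\le1,\qquad|hw_0|\le1,\qquad|w_i|\le1\quad(i\ge2).
\end{equation}
So $W$ may be large, but its $\xi$-derivatives of positive order are uniformly bounded.

\subsection{Resolvent estimates}
Call an $\A$-valued function \emph{tempered} if it, and each of its derivatives in $\xi$ and the active parameters, is bounded by a polynomial in $|\xi|$, uniformly in all parameters. If $a$ is a coefficient in Eq.~\ref{eq:L}, then $a(h\xi)$ is tempered. So is
\begin{equation}\label{eq:increment}
w_0\bigl(a(h\xi)-a(0)\bigr)=hw_0\sum_k\xi^k\int_0^1\frac{\partial a}{\partial y^k}(\tau h\xi)\,\ud\tau .
\end{equation}
Derivatives of $W$ in the active parameters are also tempered.

The letters $Z,Z'$ will denote members of the list $1,\partial_1,\dots,\partial_n,W$. A \emph{vertex} is a finite sum of operators $ZbZ'$ with $b$ tempered. The derivative of a vertex in an active parameter is a vertex.

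Let $\mathcal H^k=\bigcap_{m\ge0}\langle\xi\rangle^{-m}H^k(\R^n;\A)$, with its Fr\'echet topology. We say that an operator depending on the parameters has \emph{order $r$} if, for every $k\in\Z$, it maps $\mathcal H^k$ to $\mathcal H^{k-r}$ equicontinuously in all parameters. Tempered functions have order zero.

\begin{lemma}\label{lem:resolvent}
For $C_0$ large, $R=(L-z)^{-1}$ exists on and to the left of the contour $\gamma=\{\mathrm{Re}\,z=|\mathrm{Im}\,z|-C_0\}$. Uniformly for $z\in\gamma$:
\begin{enumerate}
\item $ZRZ'$ has order zero;
\item if each of $M_1,\dots,M_l$ is a vertex, and $N-1$ of them are the identity, then $RM_1R\cdots M_lR$ has order $-2N$.
\end{enumerate}
Moreover $R$ is smooth in the active parameters, with derivative $-R\dot LR$.
\end{lemma}
\begin{proof}
Put $\|\psi\|_W^2=\sum_Z\|Z\psi\|^2$. By Eq.~\ref{eq:bounds},
\[
L=-\partial_jg^{jk}\partial_k+W^2+\sum ZbZ',
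\]
where in each term of the last sum $Z$ or $Z'$ is $1$, and $b$ is uniformly bounded with all its $\xi$-derivatives. The first two terms are symmetric. Therefore
\begin{equation}\label{eq:coercive}
\mathrm{Re}\langle L\psi,\psi\rangle-|\mathrm{Im}\langle L\psi,\psi\rangle|\ge c\|\psi\|_W^2-C_0\|\psi\|^2 .
\end{equation}
On and to the left of $\gamma$ this gives $|\langle(L-z)\psi,\psi\rangle|\ge c'\|\psi\|_W^2$. By the Lax--Milgram lemma, $R$ exists and $ZRZ'$ is uniformly bounded on $L^2$.

The commutator of any $Z$ with $\xi^j$ or $\partial_j$ is a function bounded with all its $\xi$-derivatives. So the iterated commutators of $L$ with the $\xi^j$ and $\partial_j$ are sums of terms $ZbZ'$ with $b$ bounded in the same sense. Since $[\,\cdot\,,R]=-R[\,\cdot\,,L]R$, all iterated commutators of $ZRZ'$ are uniformly bounded on $L^2$. Commuting monomials in $\xi$ and $\partial$ through $ZRZ'$ proves (1) for $k\ge0$. For $k<0$, write an element of a weighted $H^k$ as a sum of derivatives of order at most $|k|$ of weighted $L^2$ functions, and commute again.

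For (2), let $G=(1-\sum\partial_j^2)^{-1}$, which has order $-2$. Replace each of the $N-1$ identities by $G-\sum\partial_jG\partial_j$. At the left end insert $1=G-\sum(\partial_jG)\partial_j$, and at the right end insert $1=G-\sum\partial_j(G\partial_j)$. Every resolvent now occurs in a block $ZRZ'$. Between the blocks stand tempered functions and $N-1$ copies of $G$, and at each end stands an operator of order $-1$. This proves (2).

For the last assertion we may fix $\eps$ in regime I. Then $L$ is a differential operator with tempered coefficients. Differentiability follows from Taylor's formula for these coefficients, the resolvent identity, and (2). Iterating gives smoothness.
\end{proof}

Let $\psi_0\in\mathcal H^{-n}$ be the Dirac mass at the origin times $1\in\A$. Cauchy's formula and $n-1$ integrations by parts give, for a constant $c_0$,
\begin{equation}\label{eq:K}
K:=(e^{-L}\psi_0)(0)=c_0\int_\gamma e^{-z}(R^n\psi_0)(0)\,\ud z\ \in\A .
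\end{equation}
The integrand makes sense because $R^n\psi_0\in\mathcal H^n$.

\begin{lemma}\label{lem:localise}
For $h>0$ we have $h^ne^{-\mathcal L}(x,x)=K+O(h^\infty)$, uniformly in each regime.
\end{lemma}
\begin{proof}
Eq.~\ref{eq:coercive} holds for $\mathcal L$ on the closed fibre, for the same reason, with $h\nabla$ in place of $\partial$. After enlarging $C_0$, the resolvent $\mathcal R=(\mathcal L-z)^{-1}$ is uniformly bounded on $L^2$ along $\gamma$. The operator $h^{-2}\mathcal L$ is a fixed Laplacian plus a first order operator whose coefficients are $O(h^{-4})$ in every $C^m$ norm. By elliptic regularity and duality, the norm of $\mathcal R:H^k\to H^{k+2}$ is bounded by a power of $\langle z\rangle/h$ for each $k\in\Z$.

Let $\chi(y)$ equal $1$ near $0$ and be supported where $L$ and $\mathcal L$ agree. From $\chi R=\mathcal R\chi+\mathcal R[L,\chi]R$ we obtain
\[
\chi R^n-\mathcal R^n\chi=\sum_{a=1}^n\mathcal R^a[L,\chi]R^{n+1-a}.
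\]
The first order operator $[L,\chi]$ has bounded coefficients supported in $|\xi|\ge c/h$. By Lemma~\ref{lem:resolvent}, $[L,\chi]R^{n+1-a}\psi_0$ is therefore $O(h^\infty)$ in $H^{n+1-2a}$. Changing variables from $\xi$ to $y$ costs a fixed power of $h$. So the right hand side, applied to $\psi_0$, is $O(h^\infty\langle z\rangle^C)$ in $H^{n+1}$. Evaluate at $x$ and integrate against $e^{-z}$.
\end{proof}

\subsection{Contractions of the heat kernel}
We apply the derivations $\iota_v$ to operators by taking supercommutators. The next lemma is the reason for introducing $g_u$.

\begin{lemma}\label{lem:contract}
Let $v_1,\dots,v_l\in T_xX$, $l\geq0$, have length at most one, for $g_u$ in regime I and for $g$ in the other regimes. Then $\mu^{-l}\iota_{v_1}\cdots\iota_{v_l}L$ extends across $\mu=0$ as a vertex, with bounds independent of the vectors.
\end{lemma}
\begin{proof}
Call a function \emph{good} if it is a finite sum $\sum\mu^mb_m$, with $b_m$ tempered and $\A^m$-valued. Good functions are tempered, and they form an algebra stable under $\partial_j$. It is also stable under $\mu^{-1}\iota_v$, because $|v|_g\le1$ in all cases. Since $\iota_v$ annihilates every $Z$, the conclusion holds for any term $ZbZ'$ with $b$ good.

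As $\Gamma_j(0)=0$, the function $h\Gamma_j(h\xi)$ is $h^2$ times a tempered $\A^2$-valued function, so it is good. Inspection of Eq.~\ref{eq:L} now shows that $L$ is a sum of terms $ZbZ'$ with $b$ good, with one exception: the term $\eps hB_0(h\xi)$ in regime I.

That term is tempered, and two contractions annihilate it. One application of $h^{-1}\iota_v$ gives $\eps\,\iota_vB_0(h\xi)$. By Eq.~\ref{eq:increment}, this differs by a tempered function from
\begin{equation}\label{eq:key}
\eps\nabla_v\omega_0(x)=-\bigl(W(0)+\ii\bigr)\,\nabla_vQ_u(x)\,\bigl(W(0)+\ii\bigr).
\end{equation}
The middle factor is independent of $\xi$ and $\delta$, and its norm is at most $|v|_{g_u}\le1$. Each outer factor is $W$ plus a tempered function, again by Eq.~\ref{eq:increment}. Hence Eq.~\ref{eq:key} is a vertex.
\end{proof}

Write $K=\sum_dc(K_d)$ with $K_d\in\Lambda^dT^*_xX\otimes\End V_x$.

\begin{proposition}\label{prop:smooth}
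The function $\mu^{-d}K_d$ extends smoothly across $\mu=0$. It and each of its derivatives in the active parameters are $O(J_u(x))$ in regime I, and $O(1)$ in the other regimes. It is even in $\delta$ in regime I, and even in $\lambda$ in regime II.
\end{proposition}
\begin{proof}
Take $v_1,\dots,v_d$ as in Lemma~\ref{lem:contract}. The matrix $K_d(v_1,\dots,v_d)$ is the degree zero part of $\iota_{v_d}\cdots\iota_{v_1}K$. Apply these contractions to Eq.~\ref{eq:K}, using $\iota_v\psi_0=0$ and $\iota_vR=-R(\iota_vL)R$. This expresses $\mu^{-d}\iota_{v_d}\cdots\iota_{v_1}K$ as a fixed finite sum of terms
\[
\pm c_0\int_\gamma e^{-z}(RM_1R\cdots M_lR\,\psi_0)(0)\,\ud z,
\]
in which $n-1$ of the $M$'s are the identity and the others are vertices supplied by Lemma~\ref{lem:contract}. Such a term is smooth across $\mu=0$. Its derivatives are sums of terms of the same shape, with further vertices. By Lemma~\ref{lem:resolvent} all of them are uniformly bounded. This gives the bounds in regimes II and III.

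In regime I, choose a $g$-orthonormal basis $e_a$ of $T_xX$ which is orthogonal for $g_u$, and use the vectors $e_a/|e_a|_{g_u}$. Each $|e_a|_{g_u}$ is at least $1$, and their product is $J_u(x)$. The form $K_d$ is alternating, so each of its components involves \emph{distinct} basis vectors. The bound $O(J_u(x))$ follows.

Finally, Eq.~\ref{eq:L} is unchanged if we make the substitution
\begin{equation}\label{eq:parity}
(\xi,h,w_i)\mapsto(-\xi,-h,(-1)^iw_i)
\end{equation}
and apply the automorphism of $\A$ which is $(-1)^m$ on $\A^m$. So this substitution multiplies $K_d$ by $(-1)^d$, which proves the statements about parity.
\end{proof}

\subsection{Proving the uniform theorem}
Put $F_d=(-2\ii)^{n/2}\mu^{-d}[\Str_VK_d]_{(\bullet,n)}$, which vanishes unless $d\ge n$. By Eq.~\ref{eq:berezin} and Lemma~\ref{lem:localise},
\begin{equation}\label{eq:ThetaF}
[\Theta_{t,s}]_{(d)}=(\mu/h)^dF_d+O(t^\infty).
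\end{equation}

In regime I we have $\mu=h$. Expand the even function $F_d$ about $\delta=0$, and recall that $\delta^2=tu\geq t$. Prop.~\ref{prop:smooth} bounds the coefficients and the remainder as required. Letting $t\to0$ with $u$ fixed, Th.~\ref{th:GK} identifies the constant term as $[I_u]_{(d)}$. This proves part (1).

In regime II we have $\mu/h=1/\eps$, and Th.~\ref{th:GK} gives $[I_u]_{(d)}=\eps^{-d}F_d(0,\eps)$. Now fix $\lambda>0$, that is, fix $s$, and let $\eps\to0$. Comparing Eqs.~\ref{eq:classical} and \ref{eq:ThetaF} yields
\begin{equation}\label{eq:taylor}
F_d(\lambda,\eps)=(4\pi)^{-n/2}\lambda^{-d}\bigl[\Str(\lambda^2\eps^2a_1+\lambda^4\eps^4a_2)\,\vol^{X/Y}\bigr]_{(d)}+O(\eps^6).
\end{equation}
By Eq.~\ref{eq:strP}, the contribution of $a_1$ comes from $\Omega^V$ if $d=2$, and from $\lambda^{d-2}[\nabla,\omega_{d-1}]$ if $d>2$. So the Taylor coefficients of $F_d$ in $\eps$ of order less than four do not depend on $\lambda$. Since $F_d$ is smooth, and even in $\lambda$, it follows that
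\[
F_d(\lambda,\eps)-F_d(0,\eps)=\lambda^2\eps^4G_d(\lambda,\eps),
\]
where $G_d$ and its derivatives are uniformly bounded. Hence
\begin{equation}\label{eq:smallu}
[E_{t,s}]_{(d)}=t\,u^{1-d/2}\,G_d(s^{-1/2},u^{1/2})+O(t^\infty),\qquad t\le u\le1 .
\end{equation}
This proves part (2). \qed

\section{The volume of the graph}\label{sec:volume}
\begin{proposition}\label{prop:volume}
Let $m=\dim X$, let $X_0\subset X$ be compact, and let $u\ge1$. Then $J_u\le Cu^{m/2}$ on $X_0$, and $\int_{X_0}J_u\le C_\eta u^\eta$ for every $\eta>0$. If $\omega_0$ is locally analytic, then $\int_{X_0}J_u\le C$.
\end{proposition}
\begin{proof}
The first bound holds because $\nabla Q_u=-\sqrt u\,Q_u(\nabla\omega_0)Q_u$ and $Q_u$ is bounded.

For the integrals we work on a closed coordinate cube, with smooth frames of $V^0$ and $V^1$. For a matrix $S$, let $\Pi(S)$ be the projection onto its graph which is orthogonal for the standard inner product:
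\[
\Pi(S)=\begin{pmatrix}(1+S^*S)^{-1}&S^*(1+SS^*)^{-1}\\ S(1+S^*S)^{-1}&1-(1+SS^*)^{-1}\end{pmatrix}.
\]
The matrices $\Pi(S)$ and $(S+S^*+\ii)^{-1}$ are affine functions of each other. In particular $\Pi$ has bounded first and second derivatives. The same formula, applied with the metric of $V_x$, shows that $Q_u(x)$ is a smooth function, independent of $u$, of $x$ and the graph of $\sqrt u\,T(x)$. The Grassmannian is compact, so $J_u$ is at most a constant times the Euclidean Jacobian of
\[
\Phi_T:x\mapsto\bigl(x,\Pi(\sqrt u\,T(x))\bigr).
\]

This Jacobian is at most the sum of the absolute values of the $m\times m$ minors of $\ud\Phi_T$. Each minor is the Jacobian determinant of a map into a fixed bounded subset of $\R^m$. By the area formula and Sard's theorem, its integral is at most a constant times the largest number of isolated points in a fibre of that map. In a globally subanalytic family of sets, the number of connected components is bounded (Gabrielov's theorem; see \cite{vdD}). So the integral is bounded independently of $u$ if $T$ is analytic near the cube. If $T$ is a polynomial of degree at most $l$, the bound is also independent of its coefficients.

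For smooth $T$, divide the cube into $O(u^{m/l})$ cubes of side at most $u^{-1/l}$. On each of them, a Taylor polynomial $T'$ of degree $l$ satisfies $\|T-T'\|_{C^1}\le C_l/u$. Hence
\[
|\ud\Phi_T-\ud\Phi_{T'}|\le C\bigl(u\,|T-T'|\,|\ud T|+\sqrt u\,|\ud T-\ud T'|\bigr)\le C_l .
\]
Neither differential decreases lengths, so the two induced metrics are comparable, and so are the two Jacobians. Each small cube therefore contributes $O(1)$. Choose $l>m/\eta$.
\end{proof}

Th.~\ref{th:intro} follows from Th.~\ref{th:uniform} and Prop.~\ref{prop:volume}. Integrating along the fibres gives the corresponding families index theorem: for compact $Y_0\subset Y$ and $1\le u\le1/t$,
\begin{equation}\label{eq:families}
\Bigl\|\ch\pi^t_!\Sc^u-(2\pi\ii)^{-n/2}\pi_*\bigl(\hat A(\Omega^\pi)\ch\Sc^u\bigr)\Bigr\|_{L^1(Y_0)}\le C_\eta\,tu^{1+\eta},
\end{equation}
with $\eta=0$ allowed in the locally analytic case.

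\begin{remark}\label{rem:generic}
If $T$ is transverse to the strata of matrices of constant rank, then $\omega_0$ is locally analytic. Indeed, near any point a change of frames brings $T$ to the form $1\oplus T'$, with $T'$ vanishing at that point. Transversality says that the real and imaginary parts of the entries of $T'$ extend to a coordinate system.
\end{remark}

\begin{remark}
Suppose $\ch\Sc^u$ converges as a current when $u\to\infty$, as in \cite{B3,C}. Then for every $1<\alpha<2$ the forms $\Theta_{t,t^{-\alpha}}$ converge to the current $\lim I_u$.
\end{remark}

\section{The limits of the range}\label{sec:examples}
The examples live on the flat torus $\mathbb T^n=(\R/2\pi\Z)^n$ with its trivial spin structure. We write $c_l=c(\ud x_l)$ and identify $n$-forms with functions.

\subsection{Comparison with oscillators}
Since $s(t)$ is arbitrary, we need a locality estimate whose constant does not depend on the potential. It is a variant of the finite propagation speed argument of \cite{CGT}.

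\begin{lemma}\label{lem:speed}
Let $D$ and $D'$ be self-adjoint operators of Dirac type on complete $m$-manifolds, which agree on the ball of radius $r$ about $x$. Then for $t\le r^2$ and every $N$,
\[
\bigl\|e^{-tD^2}(x,x)-e^{-tD'^2}(x,x)\bigr\|\le C_{N,m}\,(t/r^2)^N\,\tr(1+r^2D'^2)^{-m}(x,x).
\]
\end{lemma}
\begin{proof}
Scale so that $r=1$. Call a function on $\R$ \emph{local} if its Fourier transform is supported in $(-1,1)$. By finite propagation speed, a local function of $D$ has the same kernel at $(x,x)$ as that function of $D'$. Convolving $(1+\zeta^2)^{-m}$ with a non-zero, non-negative, local Schwartz function gives a local function $\Psi\asymp(1+\zeta^2)^{-m}$. Cutting off the Fourier transform of the Gaussian writes $e^{-t\zeta^2}$ as a local function plus a remainder $\varrho$ with $|\varrho|\le C_Nt^N\Psi$. Non-negative functions of $D$ have non-negative kernels on the diagonal. So both $\varrho(D)(x,x)$ and $\varrho(D')(x,x)$ have norm at most $C_Nt^N\tr\Psi(D)(x,x)=C_Nt^N\tr\Psi(D')(x,x)$.
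\end{proof}

For a real function $w$ of one variable, put
\[
\rho_t[w](x)=e^{-t(-\partial^2+w^2-w')}(x,x)-e^{-t(-\partial^2+w^2+w')}(x,x).
\]
This is the heat supertrace of the Dirac operator with entries $\pm\partial+w$. For $w=\kappa(x-z)$ on $\R$, with $\kappa>0$, Mehler's formula gives
\begin{equation}\label{eq:mehler}
\rho_t[w](x)=\sqrt{\nu/\pi}\;e^{-\nu(x-z)^2},\qquad\nu=\kappa\tanh\kappa t .
\end{equation}
The ordinary trace is $\coth(\kappa t)\rho_t[w]\le(\kappa+1/t)^{1/2}$. Powers of the resolvent are Laplace transforms of the heat kernel. So by Lemma~\ref{lem:speed}, if $w$ equals $\kappa(\,\cdot-z)$ only within distance $r$ of $x$, then Eq.~\ref{eq:mehler} holds with error
\begin{equation}\label{eq:mehlererror}
O\bigl((t/r^2)^N(\sqrt\kappa+1/r)\bigr)\quad\text{for every }N .
\end{equation}

\subsection{Large scales}\label{sec:large}
Let $V$ be the trivial bundle whose fibre is an irreducible graded module for anticommuting odd hermitian involutions $\hat c_1,\dots,\hat c_n$. Take $\Sc=\ud+\sum_lf_l(x_l)\hat c_l$. Then
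\[
\Dirac(\Sc^s)^2=\sum_l\bigl(-\partial_l^2+sf_l^2+\sqrt s\,f_l'\sigma_l\bigr),\qquad\sigma_l=c_l\hat c_l .
\]
The $\sigma_l$ are commuting involutions with one-dimensional joint eigenspaces, and their product is the grading up to sign. Hence
\begin{equation}\label{eq:product}
\Theta_{t,s}=\pm\prod_l\rho_t[\sqrt s\,f_l](x_l),\qquad I_u=\pm\prod_l\sqrt{u/\pi}\,f_l'(x_l)\,e^{-uf_l(x_l)^2}.
\end{equation}
The second formula is immediate up to a constant factor. Th.~\ref{th:GK} and Eq.~\ref{eq:mehler} fix that factor and show that the two signs agree.

Fix a smooth function $f$ on the circle, with only simple zeros, such that $f(x)=x$ on $[-2,2]$.

\begin{proposition}\label{prop:large}
Take $f_l=f$ for all $l$. Then $\omega_0$ is locally analytic, and for small $t$, all $u\ge1$ and $|x|\le\frac12u^{-1/2}$,
\[
|E_{t,s}(x)|\ge c\,u^{n/2}\min(1,tu).
\]
In particular $\|E_{t,s}\|_{L^1}\ge c\min(1,tu)$.
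\end{proposition}
\begin{proof}
Near a zero of $\omega_0$ the functions $f(x_l)$ are coordinates, and elsewhere $T$ is invertible. So $\omega_0$ is locally analytic.

Put $\zeta=\sqrt u\,x$, $\delta=\sqrt{tu}$ and $\theta=\delta^{-1}\tanh\delta$. Apply Eqs.~\ref{eq:mehler} and \ref{eq:mehlererror} with $\kappa=\sqrt s$ and $r=1$. Then $\nu=\theta u$ and $\sqrt\kappa\le t^{-1/4}\sqrt u$, so uniformly in $u\ge1$
\[
u^{-n/2}E_{t,s}=\pm\pi^{-n/2}\bigl(\theta^{n/2}e^{-\theta|\zeta|^2}-e^{-|\zeta|^2}\bigr)+O(t^\infty).
\]
For $k\ge1$ and $|\zeta|\le\frac12$, the $\theta$-derivative of $\theta^{k/2}e^{-\theta|\zeta|^2}$ is at least $c\,\theta^{k/2-1}$ on $(0,1]$. Therefore
\begin{equation}\label{eq:gap}
e^{-|\zeta|^2}-\theta^{k/2}e^{-\theta|\zeta|^2}\ge c(1-\theta)\ge c'\min(1,tu).
\end{equation}
This absorbs the remainder, because $tu\ge t$.
\end{proof}

The loss $u^\eta$ for smooth $\omega_0$ cannot be avoided either.

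\begin{proposition}\label{prop:loss}
Suppose $tu\to0$, but there is no $\eta>0$ with $tu^{1+\eta}\to0$. Then $\|E_{t,s}\|_{L^1}\not\to0$ for some smooth $f_1,\dots,f_n$.
\end{proposition}
\begin{proof}
By hypothesis we can choose $t_j\le2^{-j^2}$ with $t_j^{1/j}\le t_ju_j\le1$. Divide $[2^{-j},2^{1-j}]$ into $N_j=\lceil1/(t_ju_j)\rceil$ intervals of equal length $6r_j$. Then $r_j=t_j^{o(1)}$ and $u_j=t_j^{-1+o(1)}$. Take $\phi\in C_c^\infty(-3,3)$ with $\phi(x)=x$ on $[-2,2]$. On the interval with centre $z$ put
\[
f_n(x)=t_j^{1/4}r_j\,\phi\bigl((x-z)/r_j\bigr),
\]
and put $f_n=0$ off all these intervals. This function is smooth, since $t_j^{1/4}r_j^{-k}\to0$ for every $k$. Let $f_l=f$ for $l<n$.

Now set $t=t_j$. On $[z-r_j,z+r_j]$ the $n$-th factors in Eq.~\ref{eq:product} are, up to $O(t^\infty)$, normalised Gaussians of width $t^{1/4+o(1)}$. Each has integral $1+O(t^\infty)$ there. Integrate $E_{t,s}$ over the product of this interval with the ball of radius $\frac12u^{-1/2}$ about $0$ in the other variables. By Eq.~\ref{eq:gap} with $k=n-1$, the result has absolute value at least $c\,t_ju_j$. There are $N_j$ disjoint sets of this kind, so $\|E_{t_j,s_j}\|_{L^1}\ge c$ for large $j$.
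\end{proof}

\subsection{Small scales}
\begin{proposition}\label{prop:small}
Let $n\ge4$. There is a unitary superconnection with $\omega_0=0$, and there are $c,u_0>0$, such that $\|E_{t,s}\|_{L^1}\ge c\min(1,tu^{1-n/2})$ for small $t$ and all $u\le u_0$.
\end{proposition}
\begin{proof}
On the trivial even line bundle take $\Sc=\ud+\varsigma\,\varphi(x_1)\,\ud x_2\cdots\ud x_n$. Here $\varphi$ is real, equal to $x$ on $[-2,2]$ and to $(x-\pi)^3$ near $\pi$. The constant $\varsigma\in\{1,\ii\}$ is chosen so that $\hat c=\varsigma c_2\cdots c_n$ is a hermitian involution. This involution anticommutes with $c_1$ and commutes with the other $c_l$, and $c_1\hat c$ is the grading up to sign. With $\kappa=s^{1-n/2}$,
\[
\Dirac(\Sc^s)=\sum_lc_l\partial_l+\kappa\varphi(x_1)\hat c .
\]

\emph{The case $s\ge1$.} Here $\kappa=\lambda^{n-2}\le1$. By Eq.~\ref{eq:a2}, $a_2$ is $-\frac16\kappa\varphi'''c_1\hat c$ plus terms at least quadratic in $\kappa\varphi$, $\kappa\varphi'$, $\kappa\varphi''$. So $|\Str a_2|\asymp\kappa$ on a fixed neighbourhood of $\{x_1=\pi\}$. Eq.~\ref{eq:taylor} gives $G_n(\lambda,0)=(4\pi)^{-n/2}\kappa^{-1}\Str a_2$. Hence $|G_n(\lambda,\eps)|\ge c$ on that neighbourhood for all $\lambda$ and small $\eps$. The claim follows from Eq.~\ref{eq:smallu}.

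\emph{The case $s\le1$.} For $|x_1|\le1$ we compare with the operator $D'$ on $\R^n$ for which $\varphi=x_1$. Take the Fourier transform in $x_2,\dots,x_n$, with dual variable $k$. Then $D'$ becomes $c_1\partial_1+\hat c\,(M+\kappa x_1)$, where $M=\ii\hat c\,c(k)$. The matrix $M$ is hermitian, is odd in $k$, has square $|k|^2$, and commutes with $c_1$ and $\hat c$. In polar coordinates, Eq.~\ref{eq:mehler} gives
\[
\Str e^{-tD'^2}(x,x)=\pm C_n\int_\R y^{n-2}\rho_t[y+\kappa x](x_1)\,\ud y=\pm C_n\,\kappa\,\mathbb E(\kappa x_1+\sigma\mathcal N)^{n-2}.
\]
Here $C_n>0$, $\mathcal N$ is a standard normal variable, and $\sigma^2=\frac\kappa2\coth\kappa t$, so that $1/t\le2\sigma^2\le\kappa+1/t$. The ordinary trace is $\coth\kappa t$ times the absolute value of this expression, and is at most $C(1+\kappa)^{n-1}(1+1/t)^{n/2}$ for all $t>0$. By Lemma~\ref{lem:speed}, the displayed formula therefore computes $\Theta_{t,s}$ up to $O(t^\infty)(1+\kappa)^{n-1}$, for every $s>0$.

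Letting $t\to0$ with $u$ fixed, Th.~\ref{th:GK} shows that
\[
I_u=\pm C_nu^{1-n/2}\,\mathbb E(\mathcal N/\sqrt2)^{n-2}=\pm C_n\,\kappa\,\mathbb E(\mathcal N/\sqrt{2t})^{n-2}.
\]
As $n-2$ is even and positive, $\mathbb E(\kappa x_1+\sigma\mathcal N)^{n-2}\ge(\kappa x_1)^{n-2}+\mathbb E(\sigma\mathcal N)^{n-2}$. For $\kappa\ge1$ we conclude that $|E_{t,s}|\ge\kappa^{n-1}(C_nx_1^{n-2}-O(t))$. This is bounded below on $\frac12\le x_1\le1$.
\end{proof}

\subsection{Surfaces}\label{sec:surfaces}
In dimension two the range extends below $s=1$.

\begin{proposition}\label{prop:surface}
Let $X$ be a surface. Then $|E_{t,s}|\le C\sqrt{t/s}$ for $t\le s\le1$. If $t/s\not\to0$, then $\|E_{t,s}\|_{L^1}\not\to0$ for some unitary superconnection on $\mathbb T^2$ with $\omega_0=0$.
\end{proposition}
\begin{proof}
Use regime III, with parameters $h,w_0,w_2$. By Eq.~\ref{eq:parity}, $\Str K$ is even in $h$. At $h=0$ the operator $L$ is the square of an odd operator with constant coefficients, so the Fourier transform gives $\Str K=0$. Hence $\Str K=h^2H(h,w_0,w_2)$, where $H$ is even in $h$ and has uniformly bounded derivatives. By Lemma~\ref{lem:localise}, for $t\le s\le1/t$,
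\[
\Theta_{t,s}=H\bigl(\sqrt t,\sqrt u,\sqrt{t/s}\,\bigr)+O(t^\infty).
\]
Th.~\ref{th:GK} gives $I_u=H(0,\sqrt u,0)$, and the first assertion follows.

For the second, take $V$ as in Sec.~\ref{sec:large} and $\Sc=\ud+\ud x_1\ud x_2\otimes U$, with $U$ odd and skew-hermitian. Then $I_u=0$, and $H=H(h,w_2)$ does not depend on $w_0$. First let $U=U_0$ be supported in the unit disc and equal to $\ii(x_1\hat c_1+x_2\hat c_2)$ near $0$. For $s=1$ we have $\Str P\equiv0$, $P(0)=0$ and $\tilde\Omega_{12}(0)=-\ii(\sigma_1+\sigma_2)$. So $\Str a_2(0)\ne0$ by Eq.~\ref{eq:a2}. At $x=0$,
\[
H(h,0)=O(h^\infty),\qquad H(h,h)=\frac{h^2}{4\pi}\Str a_2(0)+O(h^4).
\]
Since $H$ is even in its first argument, $H(0,b)=\frac{b^2}{4\pi}\Str a_2(0)+O(b^3)$. Fix $b_0\in(0,1)$ with $H(0,b_0)\ne0$ at $x=0$. As a function of $x$, $H(0,b_0)$ is a uniform limit of continuous functions. Thus $|\Theta_{t,s}|\ge c$ on a fixed small disc about $0$, whenever $t$ is small and $\sqrt{t/s}$ is close to $b_0$.

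Now choose $t_j\to0$ with $b_j=\sqrt{t_j/s_j}\to b\in(0,\infty]$. If $b$ is finite, $U=(b_0/b)U_0$ is the required example. Otherwise pass to a subsequence with $b_j\ge2^{j^2}$ and $t_j\le2^{-j^2}$. Choose disjoint discs with centres $z_j$ and radii $2^{-j}$, and put
\[
U(x)=\sum_j\frac{b_0}{b_j}\,U_0\bigl(2^j(x-z_j)\bigr).
\]
This is smooth. Dilating the $j$-th disc by $2^j$ turns $\sqrt{t_j}\,\Dirac(\Sc^{s_j})$ into $hD'$, where $h=2^j\sqrt{t_j}\to0$ and $D'$ is the operator for $U_0$ with $w_2=b_0$. Elliptic estimates give $\tr(1+D'^2)^{-2}(x,x)=O(h^{-4})$. By Lemma~\ref{lem:speed}, the integral of $|\Theta_{t_j,s_j}|$ over the $j$-th disc stays bounded below.
\end{proof}

\subsection{Proving the main theorem}
\begin{proof}[Proof of Th.~\ref{th:range}]
Assume Eq.~\ref{eq:lower}, and consider first those $t$ with $u\le1$. If $n\ge4$, then $tu^{1-n/2}\ge s^{1-n/2}$, so $s\to\infty$, and Th.~\ref{th:uniform}(2) gives uniform convergence. If $n=2$, use that estimate when $s\ge1$ and Prop.~\ref{prop:surface} when $s\le1$. For those $t$ with $u\ge1$, each of the three further conditions implies $tu\le1$ eventually. Th.~\ref{th:intro} and the bound $J_u\le Cu^{n/2}$ then give the stated convergence.

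Conversely, suppose Eq.~\ref{eq:lower} fails. If $n=2$, then $t/s\not\to0$, and Prop.~\ref{prop:surface} applies. If $n\ge4$, then $tu^{1-n/2}\ge c$ along a sequence, since $tu^{1-n/2}\to0$ would imply $t/s\to0$. Along this sequence $u\to0$, and Prop.~\ref{prop:small} applies. Both examples have $\omega_0=0$ and fail in $L^1$, so Eq.~\ref{eq:lower} is necessary in all three parts.

Prop.~\ref{prop:large} shows that uniform convergence forces $tu^{1+n/2}\to0$. It also shows that $L^1$ convergence, even for locally analytic $\omega_0$, forces $tu\to0$. Prop.~\ref{prop:loss} then supplies the exponent $\eta$ in part (2).
\end{proof}

\subsection{Integration along the fibre}
For a single manifold the error integrates to zero. For families it survives integration at the critical scale, so the left hand side of Eq.~\ref{eq:families} need not tend to zero when $tu$ is constant.

\begin{proposition}\label{prop:fibre}
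There is a unitary superconnection on the product family $\mathbb T^2\times\R^4\to\R^4$ such that, for every $\delta>0$, the form $\pi_*E_{t,\delta^2/t^2}$ converges to a non-zero constant form.
\end{proposition}
\begin{proof}
Take $V$ and $\omega_0$ from Prop.~\ref{prop:large} with $n=2$, and let $\beta$ be the grading of $V$. Let $\chi\in C^\infty(\mathbb T^2)$ equal $1$ near $0$ and vanish near the other zeros of $\omega_0$. Put
\[
\Sc=\ud+\chi a\beta+\omega_0,\qquad a=\ii(y_1\ud y_2+y_3\ud y_4),\qquad F=\ud a .
\]
Both $\pi_*\Theta_{t,s}$ and $\pi_*I_u$ are even forms, and are polynomials in $a$ and $F$ with constant coefficients. As $a\wedge a=0$, they involve only $F$. In particular
\[
\pi_*\Theta_{t,s}=\Str\exp\bigl(-t\Dirac(\ud+\sqrt s\,\omega_0)^2-\chi F\beta\bigr).
\]
For $s=\delta^2/t^2$, the operator in the exponent consists of a Laplacian, the scalar potential $u\omega_0^2$, and a bounded matrix potential. By the Feynman--Kac formula its heat kernel on the diagonal is $O(t^{-1}e^{-c\,r^2/t})$, where $r$ is the distance to the zeros of $\omega_0$. After dilation by $t^{-1/2}$ about a zero, it converges to the kernel of the corresponding oscillator. By dominated convergence we may add up the oscillator supertraces. Zeros other than the origin contribute only in degree zero.

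At the origin the scalar oscillator has trace $(2\sinh\delta)^{-2}$, and the matrix potential is $\delta(\sigma_1+\sigma_2)+F\beta$. Since $\beta$ anticommutes with both $\sigma_l$, the square of this potential is $4\delta^2+F^2$ where $\sigma_1\sigma_2=1$, and $F^2$ where $\sigma_1\sigma_2=-1$. The contribution is therefore
\[
\pm\frac{\cosh\sqrt{4\delta^2+F^2}-\cosh F}{\cosh2\delta-1}
=\pm\Bigl(1+\frac{\sinh2\delta-2\delta}{4\delta(\cosh2\delta-1)}\,F^2\Bigr).
\]
Comparing power series shows that the coefficient of $F^2$ in the bracket lies strictly between $0$ and $\frac16$.

On the other hand, $\beta$ anticommutes with the $\hat c_l$. By Duhamel's formula the expression for $I_u$ in Eq.~\ref{eq:product} acquires the factor
\[
2\int_0^1(1-\tau)\cosh\bigl((1-2\tau)\chi F\bigr)\,\ud\tau=\frac{\sinh\chi F}{\chi F}.
\]
So the coefficient of $F^2$ in $\pi_*I_u$ tends to $\pm\frac16$. Since $F^2\ne0$, the two limits differ.
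\end{proof}

\subsection{Summary}
In every even dimension, Th.~\ref{th:range} identifies the scalings along which the local index theorem holds for all unitary superconnections, in the uniform and the $L^1$ norm. For a single manifold, Props.~\ref{prop:large} and \ref{prop:small} show that the rates $tu$ and, for $n\geq4$, $tu^{1-n/2}$ are attained. The estimates of Th.~\ref{th:uniform} hold for families. For the weaker question of convergence after integration along the fibre, we have proved convergence in $L^1$ for $1\le\alpha<2$ and failure at $\alpha=2$, but we have not classified all scalings.

\end{document}
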